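# Minimizing $W^{1/p,p}$ maps between circles: the sharp exponent in degree one, and all degrees up to $p=6$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martino, Mazowiecka and Schikorra proved that Blaschke products minimize the $W^{1/p,p}$ energy among circle maps of their degree for $1<p\le4$, and that the identity is not a minimizer for $p>8$. We close this gap in degree one: Möbius maps are the only minimizers for all $1<p\le8$. In arbitrary degree we extend their theorem, with its equality cases, to $1<p\le6$.

## 1. Introduction

Let $\mathbb T$ be the unit circle and $\mathbb D$ the unit disc. For $p>1$ and $u:\mathbb T\to\mathbb T$, set
$$E_p(u)=\iint_{\mathbb T^2}\frac{|u(x)-u(y)|^p}{|x-y|^2}\,dx\,dy,\qquad\text{so that}\qquad E_p(\mathrm{id})=2^p\pi^{3/2}\frac{\Gamma(\frac{p-1}2)}{\Gamma(\frac p2)}.$$
The maps of finite energy form $W^{1/p,p}(\mathbb T,\mathbb T)$ and have a well-defined degree. The problem of minimizing $E_p$ in a given degree is posed in [3, Open Problems 23 and 24] and [2, Open Problem 5.4].

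**Previous results.** For $p=2$ the minimizers are known to be the Blaschke products and their conjugates [1, 8]. The best results I know for other exponents are due to Martino, Mazowiecka and Schikorra.

- For $1<p\le4$, one has $E_p(u)\ge|\deg u|\,E_p(\mathrm{id})$, with equality exactly for finite Blaschke products and their conjugates [7].
- For $p>8$, the identity does not minimize $E_p$ in degree one [6, Theorem 1.1]. Its second variation in the direction $\cos3\theta$ is a positive multiple of $8-p$.

These results leave $4<p\le8$ open in every nonzero degree.

**New results.** A Möbius map means a Blaschke product of degree one.

**Theorem 1.** *Let $1<p\le8$, and let $u\in W^{1/p,p}(\mathbb T,\mathbb T)$ have nonzero degree. Then $E_p(u)\ge E_p(\mathrm{id})$, with equality if and only if $u$ or $\bar u$ is a Möbius map.*

Together with [6], this shows that the identity minimizes $E_p$ in degree one **if and only if $p\le8$**. The endpoint $p=8$, where the second variation degenerates, is included.

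**Theorem 2.** *Let $1<p\le6$ and $u\in W^{1/p,p}(\mathbb T,\mathbb T)$. Then*
$$E_p(u)\ge|\deg u|\,E_p(\mathrm{id}),$$
*with equality if and only if $u$ or $\bar u$ is a finite Blaschke product (possibly constant).*

Since $E_p(u(z^d))=|d|E_p(u)$, the result of [6] shows that this inequality fails in every nonzero degree when $p>8$. I do not settle the remaining case, $|\deg u|\ge2$ with $6<p\le8$.

**Method.** Section 2 reduces the two theorems to $p=8$ and $p=6$. For $p=8$ we combine Hersch's centre-of-mass normalization, a polynomial minorant in the spirit of the Delsarte–Yudin bounds, and a rearrangement inequality. For $p=6$ we average a sharp inequality for the preimages of four arcs. No regularity theory for minimizers is needed.

We use the following standard facts [3, 4].

- **(F1)** $E_p$ is invariant under precomposition with Möbius maps. Smooth maps are dense in $W^{1/p,p}(\mathbb T,\mathbb T)$. The degree is continuous on this space, does not depend on $p$, and is unchanged by composition with Möbius maps on either side.
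- **(F2)** The harmonic extension $U$ of $u\in W^{1/p,p}(\mathbb T,\mathbb T)$ satisfies $|U(z)|\to1$ uniformly as $|z|\to1$. Its winding number on $|z|=r$ is $\deg u$ for $r$ near $1$. In particular, $U$ has a zero if $\deg u\ne0$, and $U$ is a finite Blaschke product if it is holomorphic.

We write $\langle\cdot\rangle$ for the mean over $\mathbb T$ or $\mathbb T^2$. Decimal numbers are exact rationals.

## 2. Lowering the exponent

Put $e_p=E_p/E_p(\mathrm{id})$ and $M_w(z)=(z-w)/(1-\bar wz)$.

**Proposition 3.** *For $1<q<p$ there is a probability measure $\mu$ on $\mathbb D$ such that, for every measurable $u:\mathbb T\to\mathbb T$,*
$$e_q(u)=\int_{\mathbb D}e_p(M_w\circ u)\,d\mu(w).$$

*Proof.* Give $\mathbb D$ the hyperbolic metric of curvature $-1$. Fix $a\ne b$ in $\mathbb T$, and let $r(w)$ be the signed distance from $w$ to the geodesic with endpoints $a,b$. Then $|M_wa-M_wb|=2/\cosh r(w)$, so
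$$g_p(w):=\frac{|M_wa-M_wb|^p}{E_p(\mathrm{id})}=C_p\cosh^{-p}r(w),\qquad C_p=\frac{\Gamma(p/2)}{\pi^{3/2}\,\Gamma((p-1)/2)}.$$
On functions of $r$, the hyperbolic Laplacian is $\Delta=\partial_r^2+\tanh r\,\partial_r$. Since $C_{p+2}/C_p=p/(p-1)$, differentiation gives
$$\Delta g_p=p(p-1)(g_p-g_{p+2}).$$
The function $g_p$ has bounded derivatives. Hence $g_p=R_pg_{p+2}$, where $R_p$ is the Markov operator
$$R_p=p(p-1)\int_0^\infty e^{-p(p-1)t}e^{t\Delta}\,dt.$$

Define
$$K_j=\vartheta_jI+(1-\vartheta_j)R_{q+2j},\qquad \vartheta_j=\frac{(q+2j)(q+2j-1)}{(p+2j)(p+2j-1)}\in(0,1).$$
All these operators commute, and the resolvent identity gives $K_jR_{p+2j}=R_{q+2j}$. Therefore
$$K_0\cdots K_{n-1}g_p-g_q=R_qR_{q+2}\cdots R_{q+2n-2}\,(g_{p+2n}-g_{q+2n}).$$
The right side tends to zero uniformly, because
$$C_{q+2n}=O(\sqrt n),\qquad \frac{C_{p+2n}}{C_{q+2n}}=1+O(1/n),\qquad\max_{0\le x\le1}x^{2n}(1-x^{p-q})=O(1/n).$$

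Write $K_j=\mathbb E\,e^{\tau_j\Delta}$ with independent random times $\tau_j\ge0$, each either zero or exponentially distributed. Since $\mathbb E\tau_j=O(j^{-2})$, the sum $\tau=\sum_j\tau_j$ is almost surely finite. Dominated convergence gives
$$g_q(0)=\mathbb E\,(e^{\tau\Delta}g_p)(0)=\int g_p\,d\mu.$$
Here $\mu$ is a mixture of heat kernels centred at $0$, and does not depend on $a,b$. Take $a=u(x)$ and $b=u(y)$, divide by $|x-y|^2$, and integrate. ∎

## 3. An inequality for unimodular functions

The following lemma controls the third Fourier mode, which is the degenerate direction at $p=8$.

**Lemma 4.** *Let $f:\mathbb T\to\mathbb T$ be measurable, and put*
$$\delta=\langle|f-1|^2\rangle,\quad m_j=\langle z^3f^j\rangle,\quad q_1=\langle z|f-1|^2\rangle,\quad q_2=\langle z^2(f-1)^2\rangle.$$
*Assume one of the following:*

- *(i) $\delta\le\frac18$ and $1\le\lambda\le\frac32$;*
- *(ii) $\delta\le0.18$ and $1\le\lambda\le\frac{10}7$.*

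*Then, with $k=10-4\lambda$,*
$$\frac2k\big(|m_1|^2-\lambda|m_2|^2+|m_3|^2\big)+0.5|q_1|^2+0.52|q_2|^2\le\delta+1.27\,\delta^2.\tag{1}$$

*Proof.* We may assume $\delta>0$. Put $a=\sqrt{2\delta}$ and $Q=0.5|q_1|^2+0.52|q_2|^2$.

**Step 1: a curve in $\mathbb C^2$.** For all $x_1,x_2,x_3\in\mathbb C$,
$$\frac{|x_3-x_1|^2}2+\frac{|x_1-\lambda x_2+x_3|^2}{2-\lambda}=|x_1|^2-\lambda|x_2|^2+|x_3|^2+\frac{\lambda|x_1-2x_2+x_3|^2}{2(2-\lambda)}.\tag2$$
For $\zeta\in\mathbb T$, define
$$P(\zeta)=\frac1{\sqrt k}\left(\frac{\zeta^3-\zeta}{\sqrt2},\ \frac{\zeta^3-\lambda\zeta^2+\zeta-(2-\lambda)}{\sqrt{2-\lambda}}\right),\qquad N=|\langle z^3P(f)\rangle|.$$
Then $P(1)=0$. By (2), the left side of (1) is at most $2N^2+Q$.

Let $s=|\zeta-1|$ and $\nu=\lambda/((2-\lambda)(5-2\lambda))$. Applying (2) to $x_j=j\zeta^j$ and to $x_j=\zeta^j-1$ gives
$$|P'(\zeta)|^2=1+\nu\big(s^2+\tfrac34s^4\big),$$
$$|P(\zeta)|^2=s^2-\Big(\frac{6-\lambda}k-\frac\nu4\Big)s^4+\frac{s^6}k\le s^2-\tfrac34s^4+\tfrac14s^6.$$
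The last inequality uses $k\ge4$ and $(\lambda-1)(3-2\lambda)\ge0$. Since $s^{-2}-\frac34+\frac14s^2$ decreases on $(0,2]$, we obtain
$$|P(\zeta)|\le0.83\,s^2\qquad\text{for }s\ge0.9.\tag3$$

Put $\gamma_\pm(s)=e^{\pm2i\arcsin(s/2)}$. Then $|\gamma_\pm(s)-1|=s$ and $|\gamma_\pm'(s)|^2=(1-s^2/4)^{-1}$. Set
$$(\nu_0,\alpha_0,\alpha)=\big(\tfrac32,\tfrac78,1.07\big)\text{ in case (i)},\qquad(\nu_0,\alpha_0,\alpha)=\big(\tfrac76,\tfrac{17}{24},0.91\big)\text{ in case (ii)}.$$
In both cases $\nu\le\nu_0$, and for $0\le D\le1$,
$$\big(1-\tfrac D4\big)\big(1+\alpha_0D+\tfrac25D^2\big)^2-1-\nu_0\big(D+\tfrac34D^2\big)\ge0.24D^3-0.015D^4-0.04D^5\ge0.$$
Thus $|(P\circ\gamma_\pm)'(s)|\le1+\alpha_0s^2+\frac25s^4$ for $s\le1$. Since $\alpha_0+0.24\cdot0.81\le\alpha$,
$$\int_0^s|(P\circ\gamma_\pm)'|\le s+\frac\alpha3s^3\qquad\text{for }0\le s\le0.9.\tag4$$

**Step 2: rearrangement.** Let $r=|f-1|$, and put
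$$\beta=\langle r^2\mathbf 1_{\{r>0.9\}}\rangle,\qquad r^\pm=r\,\mathbf 1_{\{r\le0.9,\ \pm\operatorname{Im}f>0\}}.$$
For $\zeta\in\mathbb T$, let $r_1^\pm(\zeta)\ge r_2^\pm(\zeta)\ge r_3^\pm(\zeta)$ be the values of $r^\pm$ at the three cube roots of $\zeta$. Let $g_j^\pm$ be the symmetric decreasing rearrangement of $r_j^\pm$ about $\zeta=1$.

Regard $g$ as a single function on $\{\pm\}\times\{1,2,3\}\times\mathbb T$. On this space use the integral and norm
$$[F]=\frac13\sum_{\pm,j}\langle F_j^\pm\rangle,\qquad\|F\|^2=[F^2].$$
Then $0\le g\le0.9$ and $\|g\|^2=\delta-\beta$. The function $c=\max(\operatorname{Re}\zeta,0)$ satisfies
$$[c^2]=\tfrac12,\qquad[c^4]=\tfrac38,\qquad\|c^3-\tfrac34c\|^2=\tfrac1{32}.$$

If $J\subset\mathbb T$ is measurable and $J^*$ is the arc of the same measure centred at $1$, then $|\langle\zeta\mathbf 1_J\rangle|\le\langle c\mathbf 1_{J^*}\rangle$. Apply this to the level sets in
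$$P(\gamma_\pm(r_j^\pm))=\int_0^{0.9}(P\circ\gamma_\pm)'(s)\,\mathbf 1_{\{r_j^\pm>s\}}\,ds.$$
Using (4), and using (3) on the set $\{r>0.9\}$, we get
$$N\le\big[c\,(g+\tfrac\alpha3g^3)\big]+0.83\beta.\tag5$$

**Step 3: the estimate for $N$.** Let $g^{\rm av}$ be the average of $g$ over $j$. Put
$$b=2[cg]\ge0,\qquad v=g^{\rm av}-bc,\qquad w=g-g^{\rm av},\qquad h=v+w.$$
The decomposition $g=bc+v+w$ is orthogonal. Hence
$$\tfrac12a^2=\tfrac12b^2+\|h\|^2+\beta,\qquad\|h\|^2=\|v\|^2+\|w\|^2,$$
and in particular $b\le a$. We have
$$g^3=b^3c^3+3b^2c^2h+(g+2bc)h^2,\qquad[c^3h]=[(c^3-\tfrac34c)v].$$
So (5) gives
$$N\le\frac b2+\frac{\alpha b^3}8+\frac{\alpha a^2}{\sqrt{32}}\|v\|+\frac\alpha3(0.9+2a)\|h\|^2+0.83\beta.$$

As a function of $b^2/2$, the expression $\frac b2+\frac{\alpha b^3}8$ has derivative $\frac1{2b}+\frac{3\alpha b}8$, which decreases for $0<b\le0.6$. We may therefore bound it by its tangent line at $b=a$. Multiplying by $2a$, we obtain
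$$2aN\le2\delta+\alpha\delta^2+\alpha\delta^{3/2}\|v\|-\tau\|h\|^2-\tau'\beta,$$
where
$$\tau=1-\alpha a\big(0.6+\tfrac7{12}a\big),\qquad\tau'=1-1.66a+\tfrac34\alpha a^2.$$
Both decrease for $0\le a\le0.6$. Evaluating at $a=0.5$ in case (i), and at $a=0.6$ in case (ii), gives $\tau\ge0.48$ and $\tau'\ge0.18$. Maximizing over $\|v\|$ now yields
$$2aN\le2\delta+\Big(\alpha+\frac{\alpha^2\delta}{1.92}\Big)\delta^2-0.18Z,\qquad Z:=\tfrac83\|w\|^2+\beta.\tag6$$
The coefficient in parentheses is at most $1.15$ in case (i), and at most $1$ in case (ii).

**Step 4: the estimates for $q_1$ and $q_2$.** Real numbers $y_1,y_2,y_3$ with mean $y^{\rm av}$ satisfy
$$(y_1^2-y_3^2)^2\le\frac83\sum_jy_j^2\,\sum_j(y_j-y^{\rm av})^2.\tag7$$
To see this when $y_1\ne y_3$, scale so that $(y_1,y_2,y_3)=(t+1,t+x,t-1)$. The left side is $16t^2$. The two sums are
$$3t^2+2tx+x^2+2\ge\frac{2t^2(3+x^2)}{2+x^2}\qquad\text{and}\qquad\tfrac23(3+x^2).$$
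So (7) follows from $(3+x^2)^2\ge\frac92(2+x^2)$.

For $n=1,2$ we have $\sum_{z^3=\zeta}z^n=0$. Hence, whenever $|\Phi'(s)|\le2\kappa s$ on $[0,0.9]$,
$$\Big|\sum_{z^3=\zeta}z^n\Phi(r^\pm(z))\Big|\le|\Phi(r_1^\pm)-\Phi(r_2^\pm)|+|\Phi(r_2^\pm)-\Phi(r_3^\pm)|\le\kappa\big((r_1^\pm)^2-(r_3^\pm)^2\big).$$
For $q_1$, take $\Phi(s)=s^2$ and $\kappa_1=1$. For $q_2$, take $\Phi(s)=(\gamma_\pm(s)-1)^2$ and $\kappa_2=\sqrt{1.26}$. Equimeasurability, (7) and Cauchy–Schwarz give
$$|q_n|\le\frac{\kappa_n}3\sum_\pm\big\langle(g_1^\pm)^2-(g_3^\pm)^2\big\rangle+\beta\le\kappa_n\Big(\sqrt{\tfrac83}\,\|g\|\,\|w\|+\beta\Big)\le\kappa_n\sqrt{\delta Z}.$$
Also $|q_n|\le\delta$ trivially.

**Step 5: conclusion.** In case (i),
$$Q\le\tfrac18(0.5+0.52\cdot1.26)Z\le0.18Z.$$
In case (ii),
$$Q\le0.2\delta^2+0.18(0.5+0.32\cdot1.26)Z\le0.2\delta^2+0.18Z.$$
In both cases, (6) gives $2aN+Q\le2\delta+1.2\delta^2$.

If $N\le a/2$, then $2N^2+Q\le\delta+1.02\delta^2$. Otherwise $0<N-a/2\le0.6\delta^2/a$, and
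$$2N^2+Q=2aN+Q-\delta+2(N-a/2)^2\le\delta+1.2\delta^2+0.36\delta^3\le\delta+1.27\delta^2.\qquad∎$$

## 4. Proof of Theorem 1

**Proposition 5.** *Let $u:\mathbb T\to\mathbb T$ be measurable, with $\langle u\rangle=0$ and $E_8(u)\le E_8(\mathrm{id})=80\pi^2$. Then $u$ is a constant multiple of $z$ or of $\bar z$.*

*Proof.* Put $S=|u(x)-u(y)|^2$ and $T=|x-y|^2$. The hypothesis is $\langle S^4/T\rangle\le20$. Define
$$A=\sum_\pm|\hat u(\pm1)|^2,\qquad B=\sum_\pm|\hat u(\pm2)|^2,\qquad C=\sum_\pm|\widehat{u^2}(\pm1)|^2,$$
$$V=|\langle u^2\rangle|^2,\qquad W=|\langle u^3\rangle|^2,\qquad\varepsilon=1-A.$$
The means of $T,T^2,T^3$ are $2,6,20$. Expanding in powers of $u(x)\overline{u(y)}$ and $x\bar y$ gives
$$\begin{gathered}\langle S\rangle=2,\qquad\langle S^2\rangle=6+2V,\qquad\langle S^3\rangle=20+12V-2W,\qquad\langle ST\rangle=4+2A,\\ \langle S^2T\rangle=12+8A+4V-2C,\qquad\langle ST^2\rangle=12+8A-2B.\end{gathered}\tag8$$
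Replace $u(z)$ by $u(\bar z)$ if necessary, and multiply by a unimodular constant. We may then assume $\eta:=\hat u(1)\ge|\hat u(-1)|$.

**Step 1: $\eta\ge0.91$.** From $\sqrt T=\frac4\pi\sum_{n\in\mathbb Z}(x\bar y)^n/(1-4n^2)$ we get
$$\langle S\sqrt T\rangle=\frac8\pi\Big(1+\sum_{n\ne0}\frac{|\hat u(n)|^2}{4n^2-1}\Big)\le\frac{32}{3\pi}\Big(1-\frac\varepsilon5\Big).$$
Hölder's inequality gives $\langle S^2\rangle^3\le\langle S^4/T\rangle\langle S\sqrt T\rangle^2$. Hence
$$1+V\le(1+V/3)^3\le1.0675\,(1-\varepsilon/5)^2.$$
It follows that $\varepsilon\le0.161$ and $V\le0.0675-0.42\varepsilon$.

Since $\langle u^2\rangle=\sum_n\hat u(n)\hat u(-n)$, we have $2\eta|\hat u(-1)|\le\sqrt V+\varepsilon$. Therefore
$$4\eta^2(A-\eta^2)\le5V+\tfrac54\varepsilon^2\le0.34-1.89\varepsilon<4\cdot0.8281\,(A-0.8281).$$
The last inequality is linear in $\varepsilon$ and holds at $\varepsilon=0$ and $\varepsilon=0.161$. The function $t(A-t)$ decreases for $t\ge A/2$, and $\eta^2\ge A/2$. So $\eta^2\ge0.8281=0.91^2$.

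Now let $f=\bar zu$. In the notation of Lemma 4,
$$\delta=2-2\eta\le0.18,\qquad\varepsilon=\delta-\tfrac14\delta^2-|\hat u(-1)|^2,$$
$$m_1=\hat u(-2),\quad m_2=\widehat{u^2}(-1),\quad m_3=\langle u^3\rangle,\quad q_1=-\overline{\hat u(2)},\quad q_2=\langle u^2\rangle-2\hat u(-1).$$
The formula for $q_1$ uses $\langle u\rangle=0$.

**Step 2: a polynomial minorant.** Put $\sigma=3\delta\le0.54$. Expanding
$$\frac1T\Big((S-T)^2-\sigma T\big(\tfrac72-S\big)\Big)^2\ge0$$
gives
$$\frac{S^4}T\ge\big\{4S^3-6S^2T+4ST^2-T^3\big\}+2\sigma\big\{(\tfrac72-S)(S-T)^2\big\}-\sigma^2\big\{T(\tfrac72-S)^2\big\}.$$
By (8), the three expressions in braces have means
$$20+16\varepsilon+24V+12C-8(B+W),\qquad6\varepsilon+3V-4C+2(B+W),\qquad\tfrac52+6\varepsilon+4V-2C.$$
Since $\langle S^4/T\rangle\le20$, we obtain
$$0\ge c_1\varepsilon+c_2V-(2-\sigma)(B-\lambda C+W)-\tfrac58\sigma^2,\tag9$$
where
$$c_1=4+3\sigma-\tfrac32\sigma^2,\qquad c_2=6+\tfrac32\sigma-\sigma^2,\qquad\lambda=\frac{2-\sigma}2+\frac1{2-\sigma}.$$

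**Step 3: applying Lemma 4.** On $0\le\sigma\le0.54$, the number $\lambda$ decreases in $\sigma$ and lies in $[\sqrt2,\frac32]$. If $\delta\ge\frac18$, then $\lambda\le\frac{13}{16}+\frac8{13}<\frac{10}7$. So Lemma 4 applies.

Put $c_0=4-\sigma-\sigma^2\ge3.16$. With $k=10-4\lambda$, we have
$$2-\sigma=2c_0/k\le0.5\,c_0.$$
Cauchy–Schwarz applied to $2\hat u(-1)=\langle u^2\rangle-q_2$ gives
$$c_1|\hat u(-1)|^2-c_2V\le\frac{c_1}{4-c_1/c_2}|q_2|^2\le0.52\,c_0|q_2|^2,$$
where we used $c_1\le5.19$ and $c_1\le0.8c_2$. Also $B=|m_1|^2+|q_1|^2$, $C\ge|m_2|^2$ and $W=|m_3|^2$.

Substituting these into (9) and applying (1), we find
$$0\ge c_1\big(\delta-\tfrac14\delta^2\big)-\tfrac58\sigma^2-c_0(\delta+1.27\delta^2)=\delta^2\,(0.295-2.94\,\delta+14.805\,\delta^2).$$
The quadratic factor has negative discriminant, so it is positive. Hence $\delta=0$, that is, $u=z$. ∎

*Proof of Theorem 1.* Let $p=8$ first. By (F2), there is a Möbius map $M$ with $\langle u\circ M\rangle=0$. Proposition 5 and (F1) give the inequality, and show that equality forces $u$ or $\bar u$ to be Möbius.

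For $p<8$, Proposition 3 gives $e_p(u)=\int e_8(M_w\circ u)\,d\mu\ge1$. If equality holds, then $e_8(M_w\circ u)=1$ for some $w$, so again $u$ or $\bar u$ is Möbius. These maps attain equality by (F1). ∎

## 5. An inequality for four arcs

Let $a_1,\dots,a_4\in\mathbb T$ be distinct and in counterclockwise order. Put $I_j=[a_j,a_{j+1})$, with indices modulo $4$, and
$$t_1=|a_2-a_3||a_4-a_1|,\qquad t_2=|a_1-a_2||a_3-a_4|.$$
Define
$$G=t_1\mathbf 1_{I_1\times I_3}+t_2\mathbf 1_{I_2\times I_4},\qquad L(u)=\iint\frac{G(u(x),u(y))}{|x-y|^2}\,dx\,dy.$$

**Lemma 6.** *If $u$ is smooth, has degree $d\ge1$, and has each $a_j$ as a regular value, then $L(u)\ge d\,L(\mathrm{id})$.*

The proof uses the classical harmonic map of the disc onto a convex polygon; see [5]. We prove the properties of it that we need.

*Proof.* Rescale so that $t_1+t_2=1$. Let $h_j$ and $\omega_j$ be the harmonic extensions of the indicators of $I_j$ and $u^{-1}(I_j)$. Each quadruple is positive and sums to $1$.

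The sets $u^{-1}(I_j)$ are finite unions of arcs, and those with indices $j$ and $j+2$ have disjoint closures. Hence, as $r\to1$,
$$\max_{|z|=r}\min(\omega_j,\omega_{j+2})=O(1-r),\qquad\int_{|z|=r}|\nabla\omega_j|=O\Big(\log\frac1{1-r}\Big).\tag{10}$$
The same bounds hold for $h_j$. For a quadruple $v$ of functions, put
$$\mathcal D(v)=-t_1\nabla v_1\cdot\nabla v_3-t_2\nabla v_2\cdot\nabla v_4.$$
Green's formula on $|z|<r$, together with (10), gives
$$L(u)=\pi\int_{\mathbb D}\mathcal D(\omega),\qquad L(\mathrm{id})=\pi\int_{\mathbb D}\mathcal D(h).$$

**The model map.** We have
$$\partial_wh_j=\frac1{2\pi i}\,\frac{a_{j+1}-a_j}{(w-a_j)(w-a_{j+1})}.$$
The ratio $(a_2-a_1)(a_4-a_3)/\big((a_3-a_2)(a_1-a_4)\big)$ is real and negative, so it equals $-t_2/t_1$. Thus $t_1\,\partial h_1\,\partial h_3+t_2\,\partial h_2\,\partial h_4=0$. Writing $H=(h_1-h_3,\,h_2-h_4)$, it follows that
$$-t_1\,dh_1dh_3-t_2\,dh_2dh_4=\tfrac14\big(t_1\,dH_1^2+t_2\,dH_2^2-(dh_1+dh_3)^2\big)=\Lambda(w)|dw|^2\tag{11}$$
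for a real function $\Lambda$. In particular, $\mathcal D(h)=2\Lambda$.

The forms $dh_j$ have no common kernel. At $w=0$ this holds because $\nabla h_j$ is nonzero and perpendicular to $a_{j+1}-a_j$. At other points it follows by a Möbius change of variable. Evaluating (11) on a nonzero vector annihilated by $dh_1+dh_3$ shows that $\Lambda>0$. Then (11) also shows that $dH$ is invertible.

Moreover,
$$1-|H_1|-|H_2|=2\min(h_1,h_3)+2\min(h_2,h_4).$$
So $H$ is a proper local diffeomorphism from $\mathbb D$ to the square $\Sigma=\{|H_1|+|H_2|<1\}$. It is therefore a diffeomorphism.

**Comparison.** Let $\Omega=(\omega_1-\omega_3,\,\omega_2-\omega_4):\mathbb D\to\Sigma$, and put $\Psi=H^{-1}\circ\Omega$. Then
$$h_j\circ\Psi=\omega_j+(-1)^j\chi$$
for a single smooth function $\chi$. Since $h_j>0$, (10) gives $\chi=O(1-|z|)$. Direct expansion gives
$$\mathcal D(h\circ\Psi)=\mathcal D(\omega)+\nabla\chi\cdot\nabla(\omega_1+\omega_3)-|\nabla\chi|^2.$$
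By harmonicity and (10), the integral of the middle term over $|z|<r$ tends to zero. Using (11), we conclude that
$$\int\mathcal D(\omega)\ge\int\Lambda(\Psi)|\nabla\Psi|^2\ge\int2\Lambda(\Psi)\,|\det\nabla\Psi|.$$

For $r$ near $1$, the curve $x\mapsto\Omega(rx)$ stays close to $\partial\Sigma$. It passes from the $j$th vertex to the $(j\pm1)$th, near the edge joining them, whenever $u$ passes from $I_j$ to $I_{j\pm1}$. So it winds $d$ times around any fixed point of $\Sigma$ once $r$ is close enough to $1$. Every regular value of $\Psi$ thus has at least $d$ preimages. The area formula gives
$$\int\mathcal D(\omega)\ge d\int2\Lambda=d\int\mathcal D(h).\qquad∎$$

## 6. Proof of Theorem 2

### Averaging over trapezoids

For $0<\psi<\phi<\pi$, take arcs $I_1,\dots,I_4$ of lengths
$$\phi-\psi,\qquad\psi,\qquad2\pi-\phi-\psi,\qquad\psi.$$
Their endpoints form an isosceles trapezoid. With $X=2-2\cos\phi$ and $Y=2-2\cos\psi$, we have $t_1=Y$ and $t_2=X-Y$.

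Integrate $G(a,b)+G(b,a)$ over all rotations of the trapezoid. The result is an even, piecewise linear function $F_{\phi,\psi}(\theta)$ of $\theta=\arg(a\bar b)$, vanishing at $0$. Let $\mathbf d_t$ be the sum of the unit masses at $t$ and $-t$ on $\mathbb R/2\pi\mathbb Z$. Differentiating the correlations of the indicator functions gives
$$F_{\phi,\psi}''=2Y\mathbf d_\psi-2X\mathbf d_\phi+(X-Y)(\mathbf d_{\phi-\psi}+\mathbf d_{\phi+\psi}).$$

For an antisymmetric polynomial $m(X,Y)$, put
$$F_m=\iint_{0<\psi<\phi<\pi}m(X,Y)\,F_{\phi,\psi}\,d\phi\,d\psi.$$
Write $S=2-2\cos\theta=|a-b|^2$. Symmetrizing in $\phi$ and $\psi$, we get
$$\frac{F_m''(\theta)}\pi=\frac{2S}{2\pi}\int_0^{2\pi}m(X,S)\,d\phi+\frac1{2\pi}\int_0^{2\pi}\big((X-Y)\,m(X,Y)\big)\Big|_{\phi=\psi+\theta}\,d\psi.\tag{12}$$

Both integrals reduce to central binomial coefficients. In the first, $X^n$ has mean $\binom{2n}n$. In the second, put $\xi=2\cos(\theta/2)$ and $\rho=2\cos(\psi+\theta/2)$. Then
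$$\xi^2=4-S,\qquad X+Y=4-\xi\rho,\qquad XY=(\xi-\rho)^2,\qquad(X-Y)^2=S(4-\rho^2).$$
The mean of $\rho^{2n}$ is $\binom{2n}n$, and odd powers of $\rho$ have mean zero.

**Lemma 7.** *For $p=4$ and for $p=6$ there is an antisymmetric polynomial $m$, positive for $0<Y<X<4$, such that $F_m$ is a positive multiple of $|a-b|^p$.*

*Proof.* Both functions are periodic and vanish at $\theta=0$, so it suffices to compare second derivatives. We have
$$(S^2)''=4S(3-S),\qquad(S^3)''=3S^2(10-3S).$$
For $p=4$, take $m=X-Y$. Then (12) equals $2S(3-S)$.

For $p=6$, take $m=(X-Y)^3XY\,R$, where
$$R=128(4-X)(4-Y)(15-5X-5Y+XY)^2+XY\,R_0,$$
$$R_0=1800+50(X^2-5X)+50(Y^2-5Y)+(32X^2Y^2-120XY)+XY(X+Y).$$
For $X,Y\ge0$, completing squares gives $R_0\ge1800-625-112.5>0$. So $m$ has the required sign.

Write $[ij]=X^iY^j+X^jY^i$ for $i>j$, and $[ii]=X^iY^i$. The table lists the coefficient of $[ij]$ in $R$. It then lists the coefficients of the polynomial $F_m''/(2\pi S^2)$ for $m=(X-Y)^3XY\,[ij]$, computed from (12).

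| term | coefficient in $R$ | $1$ | $S$ | $S^2$ | $S^3$ | $S^4$ | $S^5$ | $S^6$ |
|---|--:|--:|--:|--:|--:|--:|--:|--:|
| [00] | 460800 | 84 | −63 | 18 | −2 | 0 | 0 | 0 |
| [10] | −422400 | 324 | −156 | 0 | 12 | −2 | 0 | 0 |
| [11] | 348040 | 99 | 216 | −207 | 60 | −6 | 0 | 0 |
| [20] | 128000 | 1122 | −783 | 276 | −80 | 18 | −2 | 0 |
| [21] | −93690 | 572 | 704 | −484 | 0 | 40 | −6 | 0 |
| [22] | 22408 | 858 | −429 | 990 | −759 | 210 | −20 | 0 |
| [30] | −12800 | 4004 | −2772 | 726 | 0 | −60 | 18 | −2 |
| [31] | 8370 | 1716 | 2860 | −2750 | 1012 | −280 | 60 | −6 |
| [32] | −1791 | 5304 | −2808 | 3900 | −1872 | 0 | 140 | −20 |
| [33] | 160 | 8398 | −5304 | 1170 | 3328 | −2769 | 756 | −70 |

The weighted sum of the rows is $(512880,-153864,0,0,0,0,0)$, which represents $51288(10-3S)$. Hence $F_m=34192\,\pi S^3$. ∎

### The inequality for $p=6$

Degree zero is trivial, and conjugation reverses the degree. So let $u\in W^{1/6,6}(\mathbb T,\mathbb T)$ have degree $d\ge1$. Choose smooth maps $u_n$ of degree $d$ converging to $u$ in $W^{1/6,6}$ and almost everywhere.

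For almost every trapezoid, the vertices are regular values of every $u_n$ and have null preimage under $u$. For such a trapezoid, $G(u_n(x),u_n(y))\to G(u(x),u(y))$ almost everywhere. Also $G(a,b)$ is at most a constant times $|a-b|^6$. Generalized dominated convergence gives $L(u_n)\to L(u)$. By Lemma 6,
$$L(u)\ge d\,L(\mathrm{id})\qquad\text{for almost every trapezoid.}\tag{13}$$
Integrating (13) against the weight of Lemma 7 for $p=6$ gives $E_6(u)\ge d\,E_6(\mathrm{id})$.

### Equality for $p=6$

Suppose equality holds. The weight is positive, so (13) is an equality for almost every trapezoid. Integrating against the weight for $p=4$ gives
$$E_4(u)=d\,E_4(\mathrm{id})<\infty.$$

We finish with the comparison of extensions used in [7], in a form that needs no regularity. A smooth map $v$ with harmonic extension $\widetilde v$ satisfies the standard identity
$$E_2(v)=4\pi^2\deg v+8\pi\int_{\mathbb D}|\bar\partial\widetilde v|^2.\tag{14}$$
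Let $U$ and $U_2$ be the harmonic extensions of $u$ and $u^2$, and note that $|a-b|^4=4|a-b|^2-|a^2-b^2|^2$ on $\mathbb T^2$. If $u$ is smooth, then $|U|\le1$ and $U^2-U_2$ vanishes on $\mathbb T$. Therefore
$$\begin{aligned}E_4(u)-d\,E_4(\mathrm{id})&=8\pi\int\big(4|\bar\partial U|^2-|\bar\partial U_2|^2\big)\ge8\pi\int\big(|\bar\partial(U^2)|^2-|\bar\partial U_2|^2\big)\\&=2\pi\int|\nabla(U^2-U_2)|^2\ge c\int|U^2-U_2|^2,\end{aligned}$$
with $c>0$ by Poincaré's inequality. By density, the inequality between the first and last terms holds for every degree $d$ map in $W^{1/4,4}(\mathbb T,\mathbb T)$.

For our $u$, it follows that $U^2$ is harmonic, so $\partial U\cdot\bar\partial U=0$. Both factors are real analytic, so one vanishes identically. By (F2) and $d\ge1$, the map $u$ is a finite Blaschke product.

Conversely, a Blaschke product of degree $d$ has $E_2(u^n)=4\pi^2nd$ by (14). The identity
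$$|a-b|^6=15|a-b|^2-6|a^2-b^2|^2+|a^3-b^3|^2$$
then gives $E_6(u)=24\pi^2d=d\,E_6(\mathrm{id})$.

### The range $1<p<6$

Proposition 3 gives
$$e_p(u)=\int e_6(M_w\circ u)\,d\mu(w)\ge|\deg u|.$$
Postcomposition with Möbius maps preserves the class of finite Blaschke products and their conjugates. Maps in this class therefore attain equality. Conversely, equality forces $M_w\circ u$ to lie in this class for some $w$, and then so does $u$. This proves Theorem 2. ∎
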